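\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathsf C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Thermoelastic plates in exterior domains]
{Gaussian bounds and sharp decay for the thermoelastic plate equation in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the thermoelastic plate with free boundary conditions in an exterior domain or a perturbed half-space, we prove that curvature, velocity and temperature are dominated, pointwise and for all times, by a Gaussian average of their initial values. This yields a bounded analytic semigroup for $1\le p<\infty$, maximal regularity on the half-line, and the whole-space $L^p$-$L^q$-decay rates for all $1\le p\le q\le\infty$. Outside a clamped obstacle in dimension two or three the curvature decays more slowly, and we find the optimal rates. As an application, small solutions of the von K\'arm\'an system outside a free hole converge to a nonlinear self-similar profile.
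\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^N$, $N\ge2$, and $\Gamma=\partial\Omega$. Our subject is the large-time behaviour of the thermoelastic plate system
\begin{equation}\label{1-1}
\begin{aligned}
u_{tt}+\Delta^2u+\Delta\theta&=0\quad\text{in }(0,\infty)\times\Omega,\\
\theta_t-\Delta\theta-\Delta u_t&=0\quad\text{in }(0,\infty)\times\Omega
\end{aligned}
\end{equation}
with initial values $(u,u_t,\theta)|_{t=0}=(u_0,v_0,\theta_0)$. For $N=2$, the unknowns are the deflection and the temperature of a thin plate, see \cite{Lag}.

We impose the boundary conditions variationally. Fix a Poisson ratio $\mu\in[0,1)$, and put $\sC M:=(1-\mu)M+\mu(\operatorname{tr}M)I$ for matrices $M$. We require
\begin{equation}\label{1-2}
\begin{aligned}
(u_{tt},\varphi)+(\sC\nabla^2u+\theta I,\nabla^2\varphi)&=0\quad(\varphi\in V_2),\\
(\theta_t-\Delta u_t,\psi)+(\nabla\theta,\nabla\psi)&=0\quad(\psi\in V_1)
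\end{aligned}
\end{equation}
with one of the choices
\[
\text{(F)}\quad V_m=H^m(\Omega),\qquad\qquad\text{(C)}\quad V_m=H^m_0(\Omega).
\]
In terms of the moment $M=\sC\nabla^2u+\theta I$, case (F) gives the free boundary conditions
\begin{equation}\label{1-3}
\nu\cdot M\nu=0,\quad \nu\cdot\div M+\div_\Gamma(M\nu)=0,\quad\partial_\nu\theta=0\quad\text{on }\Gamma .
\end{equation}
For $N=2$ these are the physical conditions for a free insulated edge, treated in \cite[Section~3]{DS19}. Case (C) gives the clamped conditions $u=\partial_\nu u=\theta=0$. We regard \eqref{1-2} as a first-order system for
\[
U:=(\nabla^2u,u_t,\theta),\qquad U_0:=(\nabla^2u_0,v_0,\theta_0).
\]

The main result (Theorem~\ref{3.3}) concerns case (F) in an exterior domain or a compactly perturbed half-space. It states that
\begin{equation}\label{1-4}
|U(t,x)|\le \frac{C}{|t|^{N/2}}\int_\Omega e^{-c|x-y|^2/|t|}\,|U_0(y)|\,dy
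\end{equation}
for all $t$ in a sector around $(0,\infty)$. Bounded analyticity, maximal regularity on $(0,\infty)$ and the estimate
\begin{equation}\label{1-5}
\|U(t)\|_q\le Ct^{-\frac N2(\frac1p-\frac1q)}\|U_0\|_p\quad(t>0,\ 1\le p\le q\le\infty)
\end{equation}
follow (Corollary~\ref{3.4}). There is no loss in dimension two or at the endpoints. For bounded times, \eqref{1-4} holds in every uniform $C^4$-domain, which extends the known $L^p$-theory to $p=1$ and $p=\infty$.

For large times, both the geometry and the boundary conditions matter. In a general uniform domain we prove $\|U_t(t)\|_2\le Ct^{-1/4}\|U_0\|_2$, and a strip shows that the exponent is optimal (Theorem~\ref{2.5}). Outside a clamped obstacle in dimension two or three, \eqref{1-5} fails for the curvature, and we determine the optimal rates (Theorem~\ref{4.3}, Corollary~\ref{4.4}). In the plane, for instance, the $L^1$-$L^\infty$-rate of the curvature is $t^{-1/2}/\log t$ instead of $t^{-1}$. Finally, we treat the von K\'arm\'an nonlinearity, which is critical for large times. For data small in $L^1$, the energy decays like $1/t$, and the deflection approaches a self-similar solution determined by the total momentum and entropy (Theorem~\ref{5.2}).

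\medskip

In the energy space, analyticity goes back to Liu and Renardy \cite{LR} for clamped plates and to Lasiecka and Triggiani \cite{LT} for free plates. Decay estimates of $L^p$-$L^q$-type were found by Denk and Racke \cite{DR} in the whole space and by Naito and Shibata \cite{NS} in the clamped half-space. Both proofs rest on the Fourier transform. For clamped exterior domains, Denk, Racke and Shibata proved analyticity in $L^p$ \cite{DRS09} and local energy decay for $N=2,3$ \cite{DRS10}. For nonlinear problems, see \cite{CL} on bounded domains and \cite{RU} on the whole space.

The $L^p$-theory for free boundary conditions is due to Denk and Shibata \cite{DS17,DS19}, and \cite{DS19} is our starting point. They obtain analyticity for $1<p<\infty$ and maximal regularity on finite intervals in uniform $C^4$-domains, but their stability result needs a bounded domain. To our knowledge, $L^p$-$L^q$-estimates in exterior domains were not available for either boundary condition.

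We use neither solution formulas nor low-frequency expansions. The first step is a resolvent estimate in $L^2$ which is uniform over all scales. It holds because the dissipation controls the motion in the interior, while the motion cannot concentrate in a thin boundary layer. The second step is a regularity estimate for the static problem on large balls containing the obstacle.

Several ideas are borrowed. The exponential weights are those of Davies \cite{Dav}. Kernel bounds are derived from elliptic regularity in \cite{AQ}, large-scale regularity originates in \cite{AL}, and our splitting of $u_0$ is a one-scale version of the decomposition in \cite{Aus}. Section~5 uses Kato's iteration \cite{Kato}. Sections~4 and~5 have counterparts for viscous flow in \cite{MS} and \cite{IKL}, respectively.

\section{The $L^2$-case}

Throughout, $\Omega$ is a uniform $C^4$-domain as in \cite{DS19}. Thus, in a ball of fixed radius around any boundary point, $\Omega$ is the region above a graph with uniformly bounded $C^4$-norm. We write $\|\cdot\|_p$ for the $L^p$-norm, $\|\cdot\|=\|\cdot\|_2$ and $B_\rho=B(0,\rho)$. When a centre $x$ has been fixed, we put
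\[
\|f\|_{p,\rho}:=\rho^{-N/p}\|f\|_{L^p(\Omega\cap B(x,\rho))}.
\]
The constants $C,c>0$ may change from line to line. This section covers both (F) and (C).

\begin{definition}\label{2.1}
The domain $\Omega$ is \emph{flat at infinity} if it coincides outside a ball with $\Omega_\infty=\R^N$ or $\Omega_\infty=\R^N_+$. By scaling, we take this ball to be $B_1$. For such domains every radius $\rho>0$ is called \emph{admissible}. For other domains, admissible means smaller than a sufficiently small constant depending on $\Omega$.
\end{definition}

Let $\Omega$ be flat at infinity. Fix a smooth function $\chi$ with $\chi=0$ near $\overline{B_1}$ and $\chi=1$ outside $B_{3/2}$. For $w$ defined on $\Omega$ or on $\Omega_\infty$, let $\pi w$ be its first-order Taylor polynomial, averaged with a smooth weight over a fixed ball in $\Omega\cap B_2\setminus B_1$. Then
\[
Pw:=\pi w+\chi(w-\pi w)
\]
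is defined on $\Omega\cup\Omega_\infty$ and equals $w$ outside $B_{3/2}$, and $P$ reproduces affine functions. Since $\Omega\cap B_2$ and $\Omega_\infty\cap B_2$ are connected Lipschitz domains, Poincar\'e's inequality gives
\begin{equation}\label{2-1}
\|\nabla^jPw\|_{L^p(B_2)}+\|w-Pw\|_{H^j_p(B_2)}\le C\|\nabla^jw\|_{L^p(B_2)}
\end{equation}
for $j\le2$ and $1\le p\le\infty$. Each norm is taken over the part of $B_2$ where the function is defined.

\begin{lemma}\label{2.2}
The following holds uniformly for admissible $\rho$.

a) There is $L\ge1$ and, for each $x\in\overline\Omega$, a linear operator $E$ such that $Ew=w$ in $\Omega\cap B(x,\rho)$ and
\[
\|\nabla^jEw\|_{L^p(B(x,\rho))}\le C\|\nabla^jw\|_{L^p(\Omega\cap B(x,L\rho))}\quad(j\le2,\ 1\le p\le\infty).
\]
If $\Omega$ is flat at infinity, $\rho=\infty$ is also allowed.

b) For $w\in H^2(\Omega/\rho)$ and $\epsilon>0$,
\[
\|\nabla w\|\le C(\|w\|+\|\nabla^2w\|),\qquad
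\|w\|\le\epsilon\|\nabla^2w\|+C_\epsilon\|w\|_{H^{-3}(\Omega/\rho)} .
\]
\end{lemma}

\begin{proof}
a) For small $\rho$, rescale to $\rho=1$. Subtract an averaged Taylor polynomial from $w$, apply Stein's extension operator on a Lipschitz piece of the domain, and add the polynomial again.

For the remaining radii, $\Omega$ is flat at infinity and one operator serves for all balls. Let $\tilde w=Pw$ in $\Omega_\infty$. If $\Omega_\infty=\R^N_+$, put
\[
\tilde w(x',x_N)=4\tilde w(x',-x_N/2)-3\tilde w(x',-x_N)\quad(x_N<0).
\]
On $\Omega$, the function $w-\tilde w$ is supported in $\overline{B_{3/2}}$, and it vanishes if $w$ is affine. Hence its $H^j_p$-norm is at most $C\|\nabla^jw\|_{L^p(\Omega\cap B_2)}$. Extend it with support in $B_2$ and add $\tilde w$.

b) The first inequality follows from a) by covering $\Omega/\rho$ with unit balls. Let $S$ be the set of points of $\Omega/\rho$ within distance $2\delta$ of the boundary. Its measure in any unit ball is at most $C\delta$. By a), H\"older's inequality and the embedding $H^1\subset L^{2N/(N-1)}$ on balls, we get $\|w\|_{L^2(S)}\le C\delta^{1/(2N)}\|w\|_{H^1}$. Off $S$, compare $w$ with its mollification at scale $\delta$. This bounds the $L^2$-norm there by $C\delta\|\nabla w\|+C\delta^{-3}\|w\|_{H^{-3}}$. Now choose $\delta$ small and use the first inequality.
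\end{proof}

It is convenient to allow curvatures which are not Hessians. Let $\cH$ be the space of all $U=(\kappa,v,\theta)\in L^2(\Omega;\C^{N\times N}\times\C\times\C)$, with scalar product
\[
\langle U,U'\rangle=(\sC\kappa,\kappa')+(v,v')+(\theta,\theta').
\]
We say that $U\in D(A)$ and $AU=(\nabla^2v,g,h)$ if $v\in V_2$, $\theta\in V_1$, $g,h\in L^2$ and
\[
(g,\varphi)=-(\sC\kappa+\theta I,\nabla^2\varphi),\qquad(h,\psi)=(\Delta v,\psi)-(\nabla\theta,\nabla\psi)
\]
for all $\Phi=(\varphi,\psi)\in V_2\times V_1$. Then $\Re\langle AU,U\rangle=-\|\nabla\theta\|^2$. For $\lambda\ne0$ and $Z=(z,\eta)\in V_2\times V_1$, define
\[
b_\lambda(Z,\Phi):=\lambda^2(z,\varphi)+(\sC\nabla^2z+\eta I,\nabla^2\varphi)+(\eta-\Delta z,\psi)+\lambda^{-1}(\nabla\eta,\nabla\psi).
\]
The equation $(\lambda-A)U=(f_1,f_2,f_3)$ means that $\lambda\kappa=f_1+\nabla^2v$ and that $Z=(v,\lambda\theta)$ solves
\begin{equation}\label{2-2}
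b_\lambda(Z,\Phi)=-(\sC f_1,\nabla^2\varphi)+\lambda(f_2,\varphi)+(f_3,\psi)\quad\text{for all }\Phi.
\end{equation}
As $b_1$ is coercive, $A$ generates a contraction semigroup $T(t)$. With $J=\operatorname{diag}(1,-1,1)$, the operator $JA$ is symmetric, and hence $A^*=JAJ$.

Let $\cH_0:=\nabla^2V_2\times L^2\times L^2$. For $U_0=(\nabla^2u_0,v_0,\theta_0)\in\cH_0$, the function $u(t)=u_0+\int_0^tv$ belongs to $V_2$ and satisfies $\kappa=\nabla^2u$. This is the solution of \eqref{1-2}.

\begin{lemma}\label{2.3}
There are $\vartheta\in(\frac\pi2,\pi)$ and $\epsilon_0>0$ with the following property. If $|\arg\lambda|\le\vartheta$ and $\rho=|\lambda|^{-1/2}$ is admissible, then $\lambda-A$ is invertible, and $U=(\lambda-A)^{-1}F$ satisfies
\[
\|e^\phi(U,\rho\nabla\theta)\|\le C|\lambda|^{-1}\|e^\phi F\|
\]
for all bounded real $\phi\in C^2(\R^N)$ with $\rho|\nabla\phi|+\rho^2|\nabla^2\phi|\le\epsilon_0$.
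\end{lemma}

\begin{proof}
Passing to $\Omega/\rho$, we may assume $|\lambda|=1$. First let $\Re\lambda\ge0$. In the norm of $V_2\times V_1$, suppose that $\|Z\|=1$ and $|b_\lambda(Z,\Phi)|\le\delta^2\|\Phi\|$ for all $\Phi$, where $\delta\le1$. We bound $\delta$ from below.

For $\Phi=(\lambda z,\bar\lambda\eta)$ the sum of the coupling terms is imaginary, and the real part gives $\|\nabla\eta\|\le\delta$. For $\varphi\in C_c^\infty(\Omega)$ we have $(\sC\nabla^2z,\nabla^2\varphi)=(\Delta z,\Delta\varphi)$, and therefore
\begin{equation}\label{2-3}
b_\lambda(Z,(\varphi,\Delta\varphi))=\lambda^2(z,\varphi)-2(\nabla\eta,\nabla\varphi)+\lambda^{-1}(\nabla\eta,\nabla\Delta\varphi).
\end{equation}
Thus $\|z\|_{H^{-3}}\le C\delta$, and Lemma~\ref{2.2}~b) yields $\|z\|\le\epsilon+C_\epsilon\delta$. Finally, the real part of $b_\lambda(Z,Z)$ gives
\[
(1-\mu)\|\nabla^2z\|^2+\|\eta\|^2\le\|z\|^2+\delta^2 .
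\]
Altogether $1\le C\epsilon+C_\epsilon\delta$, so $\delta\ge c$.

Changing the signs of $\eta$ and $\psi$ turns the adjoint form into $b_{\bar\lambda}$. Hence $b_\lambda$ defines an isomorphism from $V_2\times V_1$ onto its antidual, with uniformly bounded inverse. This persists under small perturbations. It therefore holds for $|\arg\lambda|\le\vartheta$, and also for the form $b_\lambda(e^{-\phi}\,\cdot,e^\phi\,\cdot)$, which differs from $b_\lambda$ by $O(\epsilon_0)$. Testing \eqref{2-2} with $e^\phi\Phi$ gives $\|e^\phi Z\|_{V_2\times V_1}\le C\|e^\phi F\|$, and the assertion follows.
\end{proof}

Put $\Sigma:=\{t\ne0:|\arg t|<\frac12(\vartheta-\frac\pi2)\}$. For $t\in\Sigma$ and $(\kappa,v,\theta)(t)=T(t)F$, we write
\[
r:=|t|^{1/2},\qquad Y_k:=r^{2k}\big(\partial_t^k\kappa,\partial_t^kv,\partial_t^k\theta,r\nabla\partial_t^k\theta\big)(t).
\]

\begin{lemma}\label{2.4}
If $t\in\Sigma$ and $r$ is admissible, then for all $x\in\overline\Omega$, $k\ge0$ and $F\in\cH$,
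\[
\|Y_k\|_{2,r}\le C_kr^{-N/2}\big\|e^{-c|x-\cdot|^2/r^2}F\big\| .
\]
\end{lemma}

\begin{proof}
Let $s\ge1$ and $r|\nabla\phi|+r^2|\nabla^2\phi|\le\epsilon_0s$. Write $T(t)$ as a Dunford integral over the boundary of $\{|\arg\lambda|<\vartheta,\ |\lambda|>s^2/r^2\}$. Lemma~\ref{2.3} applies on this contour and gives $\|e^\phi Y_k\|\le C_ke^{2s^2}\|e^\phi F\|$.

Let $F$ be supported in the shell $nr\le|y-x|\le(n+1)r$. For $\phi$ take the function $-c_0s(1+|y-x|^2/r^2)^{1/2}$ with small $c_0$, made constant far outside the shell. Then
\[
\|Y_k\|_{L^2(\Omega\cap B(x,r))}\le C_ke^{2s^2+2c_0s-c_0sn}\|F\| .
\]
Choose $s=\max\{1,c_0n/4\}$ and sum over the shells.
\end{proof}

In particular, $\|AT(t)\|\le C/t$ for all $t>0$ if $\Omega$ is flat at infinity. The next result gives the optimal substitute for general domains.

\begin{theorem}\label{2.5}
In every uniform $C^4$-domain, $\|AT(t)\|\le Ct^{-1/4}$ for $t\ge1$. For the strip $\R\times(-1,1)$ in case \textup{(F)}, the norm of $AT(t)$ on $\cH_0$ is at least $ct^{-1/4}$ for large $t$.
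\end{theorem}

\begin{proof}
In this proof, states are measured in the norm of $\cH$.

\textbf{(i)} Let $(i\tau-A)U=F$ with $0<|\tau|\le\tau_1$. Then $\|\nabla\theta\|^2\le\|F\|\|U\|$. By \eqref{2-2} and \eqref{2-3}, $\tau^2\|v\|_{H^{-3}}\le C(\|\nabla\theta\|+\|F\|)$. As $\nabla^2v=i\tau\kappa-f_1$, Lemma~\ref{2.2}~b) gives
\[
\|v\|\le\tfrac14\|U\|+C\tau^{-2}(\|\nabla\theta\|+\|F\|).
\]
Since $\langle AU,JU\rangle$ is real, the imaginary part of $\langle F,JU\rangle$ yields
\[
\|U\|^2\le2\|v\|^2+|\tau|^{-1}\|F\|\|U\|.
\]
Thus $\|U\|\le C\tau^{-4}\|F\|$. Spectral points on $i\R$ are approximate eigenvalues. Together with Lemma~\ref{2.3}, this shows that $(i\tau-A)^{-1}$ exists for $\tau\ne0$, is $O(\tau^{-4})$ at zero and is bounded at infinity. For a bounded semigroup on a Hilbert space, these properties imply $\|T(t)A(1-A)^{-1}\|=O(t^{-1/4})$, see \cite[Theorem~7.6]{BCT}. Since $(1-A)T(1)$ is bounded, the upper bound follows.

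\textbf{(ii)} On the strip we take the Fourier transform in $x_1$ and consider functions $e^{ikx_1}w(x_2)$ with $w$ odd and $k>0$ small. Let $\tau^2$ be the lowest eigenvalue of the form $(\sC\nabla^2w,\nabla^2\varphi)$ on such functions, with normalized eigenfunction $w$. The trial function $x_2$ gives $\tau\le Ck$. The mixed derivative and Poincar\'e's inequality give $\tau\ge ck$.

The form equals $(w'',\varphi'')+O(k^2)\|w\|_{H^2}\|\varphi\|_{H^2}$. Testing with $\varphi=w-w'(0)x_2$, we get $\|w''\|\le Ck^2$. Hence $F=(\nabla^2w,i\tau w,0)$ satisfies
\[
\|F\|\ge ck,\qquad AF-i\tau F=(0,0,i\tau\Delta w)=O(k^3).
\]
The temperature of $T(t)F$ is odd in $x_2$, so $\|\theta\|\le C\|\nabla\theta\|$. The energy identity then gives $\|T(t)F-e^{i\tau t}F\|^2\le Ctk^6$. For $k\le ct^{-1/4}$ we obtain $\|T(t)F\|\ge\frac12\|F\|$, and so $\|AT(t)F\|\ge ck\|F\|$. Plancherel's theorem completes the proof.
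\end{proof}

\section{The case of free boundary conditions}

We begin with the static problems. Let $a_1(w,\varphi)=(\nabla w,\nabla\varphi)$ and $a_2(w,\varphi)=(\sC\nabla^2w,\nabla^2\varphi)$. For later use, case (C) is carried along on small scales.

\begin{lemma}\label{3.1}
Let $m\in\{1,2\}$, $2\le p<\infty$, $p\le q\le\infty$ and $\frac1p-\frac1q<\frac1N$. Let $w\in H^m(\Omega\cap B(x,2\rho))$, with zero Dirichlet data on $\Gamma$ in case \textup{(C)}. Assume
\[
a_m(w,\varphi)=(f,\varphi)+(h,\nabla^m\varphi)
\]
for all $\varphi\in V_m$ vanishing outside $B(x,2\rho)$. Then
\begin{equation}\label{3-1}
\|\nabla^mw\|_{q,\rho}\le C\big(\|\nabla^mw\|_{2,2\rho}+\rho^m\|f\|_{p,2\rho}+\|h\|_{p,2\rho}+\rho\|\nabla h\|_{p,2\rho}\big).
\end{equation}
The constant is uniform for $x\in\R^N$ and bounded $\rho$. In case \textup{(F)} with $\Omega$ flat at infinity, it is uniform for all $\rho>0$.
\end{lemma}

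\begin{proof}
\textbf{(i)} The classical local estimate for coercive variational problems bounds the $H^{m+1}_p$-norm of $w$ on a ball by $\|w\|_{H^m}+\|f\|_p+\|h\|_{H^1_p}$ on a larger ball. See \cite{ADN} and \cite[Chapter~6]{Mor}, and \cite{DK} for the underlying $H^m_p$-estimate with natural boundary conditions. The estimate is uniform under magnification of $\Omega$.

We remove the lower derivatives of $w$ by subtracting a polynomial of degree less than $m$, or by using the Dirichlet condition. As $H^1_p\subset L^q$, this proves \eqref{3-1} for small $\rho$. It follows for bounded $\rho$ by covering, and for all $\rho$ in $\Omega_\infty$ by scaling.

\textbf{(ii)} Consider case (F) with $\Omega$ flat at infinity. Balls whose doubles avoid $B_2$ are covered by (i). By a further covering, it suffices to treat $x=0$ and $\rho\ge8$. We normalize the bracket in \eqref{3-1} to be $1$.

By \eqref{2-1}, $(f,P\varphi)_\Omega=(\tilde f,\varphi)_{\Omega_\infty}$ for some $\tilde f$ with $\|\tilde f\|_p\le C\|f\|_p$. Let $\tilde w$ be the function on $\Omega_\infty\cap B_{2\rho}$ which has the Dirichlet data of $w$ on $\partial B_{2\rho}$ and solves
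\begin{equation}\label{3-2}
a_m(\tilde w,\varphi)_{\Omega_\infty}=(f,P\varphi)_\Omega+(Ph,\nabla^m\varphi)_{\Omega_\infty}
\end{equation}
for all $\varphi\in H^m(\Omega_\infty)$ vanishing outside $B_{2\rho}$. Testing with $\tilde w-Pw$ gives $\|\nabla^m\tilde w\|\le C\rho^{N/2}$. By (i) and Sobolev's inequality,
\begin{equation}\label{3-3}
\|\nabla^m\tilde w\|_{L^q(\Omega_\infty\cap B_\rho)}+\|Ph\|_{L^q(\Omega_\infty\cap B_\rho)}\le C\rho^{N/q}.
\end{equation}
Since $\rho^{N/p-1}\le\rho^{N/q}$, this and Poincar\'e's inequality also give
\begin{equation}\label{3-4}
\|f\|_{L^p(\Omega\cap B_8)}+\|h\|_{H^1_p(\Omega\cap B_8)}\le C\rho^{N/q}.
\end{equation}

Put $y=w-P\tilde w$. Test the equation for $w$ with $y$, test \eqref{3-2} with $Py$, and subtract. Apart from $a_m(y,y)$, all integrals outside $B_2$ cancel, and $f$ occurs only in $(f,y-PPy)$. By \eqref{2-1}, the remaining terms are bounded by
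\[
C\big(\|\nabla^m\tilde w\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}+\|h\|_{L^2(B_2)}\big)\|\nabla^my\| .
\]
Hence $\|\nabla^my\|_{L^2(\Omega\cap B_{2\rho})}\le C\rho^{N/q}$.

Outside $B_2$, the function $y$ solves the homogeneous problem. Applying (i) on unit balls and using $\ell^2\subset\ell^q$, we get
\[
\|\nabla^my\|_{L^q(\Omega\cap B_\rho\setminus B_4)}\le C\rho^{N/q}.
\]
With \eqref{3-3}, this is the desired bound for $w$ outside $B_4$. We also know now that $\|\nabla^mw\|_{L^2(\Omega\cap B_8)}\le C\rho^{N/q}$. So (i) and \eqref{3-4} give the bound on $B_4$.
\end{proof}

\begin{lemma}\label{3.2}
Let $t\in\Sigma$. Assume that $r$ is small, or that we are in case \textup{(F)} with $\Omega$ flat at infinity. There is $k_0$ such that for $F\in\cH$ and $x\in\Omega$,
\begin{equation}\label{3-5}
|(v,r^2v_t,\theta)(t,x)|\le C\sum_{k\le k_0}\|Y_k\|_{2,r}.
\end{equation}
If $F\in\cH_0$, the same bound holds for $|\kappa(t,x)|$.
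\end{lemma}

\begin{proof}
Denote time derivatives by superscripts. For $k\ge1$ we have $\kappa^{(k)}=\nabla^2u^{(k)}$ with $u^{(k)}:=v^{(k-1)}$, and
\[
a_2(u^{(k)},\varphi)=-(v^{(k+1)},\varphi)-(\theta^{(k)}I,\nabla^2\varphi).
\]
If $F\in\cH_0$, this also holds for $k=0$. For all $k\ge0$,
\[
a_1(\theta^{(k)},\psi)=(\operatorname{tr}\kappa^{(k+1)}-\theta^{(k+1)},\psi).
\]
Consider the family of all components of all $Y_k$, omitting $\kappa^{(0)}$ if $F\notin\cH_0$. Let $\rho$ be comparable to $r$, and let $\frac1p-\frac1q=\frac1{2N}$. We claim that the norm $\|\cdot\|_{q,\rho}$ of each member is bounded by the norms $\|\cdot\|_{p,2L\rho}$ of finitely many members.

For $\kappa^{(k)}$ and $\nabla\theta^{(k)}$, Lemma~\ref{3.1} gives this even on the ball of radius $L\rho$. For $v^{(k)}$ and $\theta^{(k)}$ it then follows from
\[
\|w\|_{q,\rho}\le C(\|w\|_{2,L\rho}+\rho^m\|\nabla^mw\|_{q,L\rho}),
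\]
which is a consequence of Lemma~\ref{2.2}~a). After $N$ such steps we have passed from $p=2$ to $q=\infty$.
\end{proof}

We can now prove the main result. We write
\[
\cG_tg(x):=|t|^{-N/2}\int_\Omega e^{-c|x-y|^2/|t|}g(y)\,dy,
\]
where $c$ may decrease from one occurrence to the next.

\begin{theorem}\label{3.3}
a) Let $\Omega$ be flat at infinity and consider case \textup{(F)}. Then
\begin{equation}\label{3-6}
|T(t)U_0|\le C\,\cG_t|U_0|\quad\text{in }\Omega\qquad(U_0\in\cH_0,\ t\in\Sigma).
\end{equation}

b) In every uniform $C^4$-domain and in both cases \textup{(F)} and \textup{(C)}, estimate \eqref{3-6} holds on bounded subsets of $\Sigma$.
\end{theorem}

\begin{proof}
By the semigroup property, it suffices to prove b) for small $r$. So Lemma~\ref{3.2} is available in both parts. Put $g=|U_0|$.

\textbf{(i)} We split $u_0$ at scale $r$. Let $\{x_j\}$ be a maximal $r$-separated subset of $\overline\Omega$. Choose $\zeta_j\in C_c^\infty(B(x_j,2r))$ with $\sum\zeta_j=1$ on $\Omega$ and $|\nabla^k\zeta_j|\le Cr^{-k}$ for $k\le2$. By Lemma~\ref{2.2}~a) and Poincar\'e's inequality, there are affine functions $\pi_j$ with
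\begin{equation}\label{3-7}
\int_{\Omega\cap B(x_j,5r)}|u_0-\pi_j|\le Cr^2\int_{\Omega\cap B(x_j,5Lr)}g .
\end{equation}
In case (C) we take $\pi_j=0$ whenever $B(x_j,2r)$ meets $\Gamma$. Then \eqref{3-7} still holds, since the zero extension of $u_0$ vanishes on a fixed fraction of $B(x_j,5r)$.

The functions $u^\sharp=\sum\zeta_j\pi_j$ and $u^\flat=u_0-u^\sharp$ belong to $V_2$. Since $|\Omega\cap B(x_j,r)|\ge cr^N$, estimate \eqref{3-7} bounds the differences $\pi_i-\pi_j$ of neighbouring polynomials pointwise. Using $\nabla^2u^\sharp=\sum_i\nabla^2(\zeta_i(\pi_i-\pi_j))$, we obtain for every centre $x$
\begin{equation}\label{3-8}
\|\nabla^2u^\sharp\|_{\infty,r}+\|\nabla^2u^\flat\|_{1,r}+r^{-2}\|u^\flat\|_{1,r}\le C\|g\|_{1,Cr}.
\end{equation}

\textbf{(ii)} We show that
\begin{equation}\label{3-9}
\|T(t)U_0\|_{2,r}\le C\,\cG_tg(x).
\end{equation}
For the part $(\nabla^2u^\sharp,0,0)$ of $U_0$, this follows from Lemma~\ref{2.4} and \eqref{3-8}.

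For $U^\flat=(\nabla^2u^\flat,v_0,\theta_0)$ we use duality. Let $F\in\cH$ be supported in $B(x,r)$ with $\|F\|=1$, and let $(\kappa',v',\theta')$ be the solution with initial value $JF$, evaluated at time $\bar t$. Testing its second equation with $u^\flat$ gives
\begin{align*}
\langle T(t)U^\flat,F\rangle&=(\sC\nabla^2u^\flat,\kappa')-(v_0,v')+(\theta_0,\theta')\\
&=-(u^\flat,v'_t)-(v_0,v')+(\theta_0-\Delta u^\flat,\theta').
\end{align*}
The component $\kappa'$, for which we have no pointwise bound, has disappeared. By Lemmas~\ref{2.4} and~\ref{3.2},
\[
|(v',r^2v_t',\theta')(y)|\le Cr^{-N/2}e^{-c|x-y|^2/r^2}.
\]
With \eqref{3-8} we get $|\langle T(t)U^\flat,F\rangle|\le Cr^{N/2}\cG_tg(x)$. This proves \eqref{3-9}.

\textbf{(iii)} Apply Lemma~\ref{2.4} to $F=T(t)U_0$, and use \eqref{3-9} on the balls $B(x_j,r)$. For the solution at time $2t$ this gives
\begin{equation}\label{3-10}
\|Y_k\|_{2,r}\le C_k\sum_je^{-c|x-x_j|^2/r^2}\cG_tg(x_j)\le C_k\,\cG_tg(x).
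\end{equation}
Since $F\in\cH_0$, Lemma~\ref{3.2} yields \eqref{3-6} at time $2t$.
\end{proof}

For $1\le p<\infty$, let $X_p$ be the closure of $\cH_0\cap L^p$ in $L^p$. In case (F) it contains $(\nabla^2u,v,\theta)$ for all $(u,v,\theta)$ in the space $H^2_p\times L^p\times L^p$ used in \cite{DS19}.

\begin{corollary}\label{3.4}
Let $\Omega$ be flat at infinity and consider case \textup{(F)}.

a) For $U_0\in\cH_0$, $k\ge0$ and $1\le p\le q\le\infty$,
\[
\|\partial_t^kT(t)U_0\|_q\le C_kt^{-k-\frac N2(\frac1p-\frac1q)}\|U_0\|_p\quad(t>0).
\]

b) For $1\le p<\infty$, $T(t)$ extends to a bounded analytic $C_0$-semigroup on $X_p$.

c) For $1<p,q<\infty$, its generator $A_p$ has maximal $L^q$-regularity on $(0,\infty)$. That is, the solution of $U_t-A_pU=F$, $U(0)=0$ satisfies
\[
\|U_t\|_{L^q(0,\infty;X_p)}+\|A_pU\|_{L^q(0,\infty;X_p)}\le C\|F\|_{L^q(0,\infty;X_p)}.
\]

On bounded time intervals, the corresponding statements hold in the situation of Theorem~\ref{3.3}~b).
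\end{corollary}

\begin{proof}
Young's inequality and Cauchy's formula give a) and the boundedness in b). As $t\to0$, we have $T(t)U_0\to U_0$ in $L^2$, and the majorant in \eqref{3-6} converges in $L^p$. Vitali's theorem gives strong continuity.

By \eqref{3-6}, $|T(t)U_0|$ is dominated by the Hardy--Littlewood maximal function of $|U_0|$. The $L^p(\ell^2)$-maximal inequality \cite{FS} therefore shows that $\{T(t):t\in\Sigma\}$ is $\mathcal R$-bounded on $X_p$. On a UMD space, this is equivalent to maximal regularity on $(0,\infty)$, see \cite[Theorem~4.2]{Weis}. For the last assertion, argue with $e^{-\lambda_0t}T(t)$ for large $\lambda_0$.
\end{proof}

\section{The case of a clamped exterior domain}

In this section we consider case (C) for $N\in\{2,3\}$ and an exterior domain with nonempty complement contained in $B_1$. Functions are extended by zero. With $\langle x\rangle=1+|x|$, define
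\begin{align*}
m_r&:=\frac r{\log(2+r)},& W_r(x)&:=1+\frac{m_r}{\langle x\rangle}+\log_+\frac r{\langle x\rangle}&&(N=2),\\
m_r&:=r,& W_r(x)&:=1+\frac{m_r}{\langle x\rangle}&&(N=3).
\end{align*}
The weight $W_r$ increases with $r$, and $W_{sr}\le CsW_r$ for $s\ge1$. Let $\mathcal E$ be the fundamental solution of $\Delta^2$, that is, $\frac1{8\pi}|x|^2\log|x|$ for $N=2$ and $-\frac1{8\pi}|x|$ for $N=3$.

\begin{lemma}\label{4.1}
Let $\ell$ be an antilinear functional with $|\ell(\varphi)|\le\|\varphi\|_{H^2(B_4)}$. Then there is $\phi\in H^2_{\rm loc}(\R^N)$, vanishing outside $\Omega$, such that $(\nabla^2\phi,\nabla^2\varphi)=\ell(\varphi)$ for $\varphi\in H^2_0(\Omega)$. Moreover, $|\nabla^2\phi|\le C|x|^{-2}$ for $|x|\ge5$, and
\[
|\phi-b\cdot x|\le C\log(2+|x|)\ \text{ for some }|b|\le C\quad(N=2),\qquad|\phi|\le C\quad(N=3).
\]
\end{lemma}

\begin{proof}
Apply the Riesz theorem in the completion of $H^2_0(\Omega)$ under $\|\nabla^2\cdot\|$. This space embeds into $H^2_{\rm loc}$, since the obstacle has interior points. The distribution $S=\Delta^2\phi$ is supported in $\overline{B_4}$ and bounded in $H^{-2}$, and $|\xi|^{-2}\hat S\in L^2$. So $S$ annihilates constants if $N=3$, and affine functions if $N=2$.

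Hence $\mathcal E*S$ is $O(1)$ or $O(\log|x|)$, respectively, and its Hessian is $O(|x|^{-2})$. The difference $\phi-\mathcal E*S$ is biharmonic with Hessian in $L^2$. It is therefore affine, with coefficients controlled by the local norms. For $N=3$ it is constant, because $\nabla\phi\in L^6$.
\end{proof}

The functions $(b\cdot x)\log|x|$ in $\R^2$ and $|x|$ in $\R^3$ are biharmonic away from the origin. Multiply them by $\chi$ and correct the error with Lemma~\ref{4.1}. This gives biharmonic functions in $\Omega$, clamped on $\Gamma$, with
\begin{equation}\label{4-1}
\Psi_b=(b\cdot x)\log|x|+O(|b|\langle x\rangle)\quad(N=2),\qquad\Psi=|x|+O(1)\quad(N=3).
\end{equation}
For $N=2$ put $\Psi=\Psi_{(1,0)}$. In both dimensions, $|\nabla^2\Psi|$ is comparable to $1/|x|$ for large $|x|$.

\begin{lemma}\label{4.2}
Let $u\in H^2_0(\Omega)$ with $f=\Delta^2u\in L^2(\Omega)$, and let $x\in\Omega$, $r\ge64$. Then
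\[
|\nabla^2u(x)|\le CW_r(x)\big(\|\nabla^2u\|_{2,r}+r^2\|f\|_{2,r}+r^{-2}\|u\|_{2,r}\big).
\]
The last term can be omitted if $|x|\ge r/8$.
\end{lemma}

\begin{proof}
For $|x|\ge r/8$, use the interior $H^4$-estimate on $B(x,r/16)$ and the embedding $H^4\subset C^2$. So let $|x|<\rho:=r/8$. Then $B_{4\rho}\subset B(x,r)$. We normalize the bracket to be $1$.

\textbf{(i)} We show that $\|u\|_{H^2(B_4)}\le Cm_r$. Let $h\in L^2(B_4)$ be matrix-valued with $\|h\|=1$, and take $\phi$ from Lemma~\ref{4.1} with $\ell(\varphi)=(h,\nabla^2\varphi)$. If $N=2$, replace $\phi$ by $\phi-\Psi_b/\log r$. This does not change the equation for test functions of bounded support. The leading term becomes $(b\cdot x)\log(r/|x|)/\log r$. So in both dimensions
\[
\sup_{B_{4\rho}}|\phi|\le Cr^{2-N}m_r .
\]
Let $\zeta$ be a cut-off at scale $\rho$, equal to $1$ on $B_{2\rho}$ and supported in $B_{3\rho}$. On the support of $\nabla\zeta$, interior estimates give $|\nabla^j\phi|\le Cr^{2-N-j}m_r$. Also $\|\nabla^ju\|_{2,r}\le Cr^{2-j}$ for $j\le2$. Consequently,
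\[
(h,\nabla^2u)=(\nabla^2\phi,\nabla^2(\zeta u))=(\nabla^2(\zeta\phi),\nabla^2u)+O(m_r)=(\zeta\phi,f)+O(m_r).
\]
As $(\zeta\phi,f)=O(m_r)$, the claim follows by duality and Poincar\'e's inequality. The $H^4$-estimate up to the boundary now gives $|\nabla^2u|\le Cm_r$ in $\Omega\cap B_3$.

\textbf{(ii)} In $\R^N$ we have $\Delta^2u=f+S$, where $S$ is supported in $\overline{B_1}$. By (i), $\|S\|_{H^{-2}}\le Cm_r$. Testing with $\zeta$ gives $|\langle S,1\rangle|\le Cr^{N-2}$. If $N=2$, replace $\mathcal E$ by $\frac1{8\pi}|y|^2\log(|y|/r)$. For $2\le|y|\le4\rho$,
\[
|\nabla^2\mathcal E*S(y)|\le Cr^{N-2}|\nabla^2\mathcal E(y)|+Cm_r|y|^{1-N}\le CW_r(y),
\]
and $\|\nabla^2\mathcal E*S\|_{L^2(B_2)}\le Cm_r$. Therefore $\|\nabla^2\mathcal E*S\|_{L^2(B_{4\rho})}\le Cr^{N/2}$. Since $\Delta^2(u-\mathcal E*S)=f$ in $B_{4\rho}$, the interior estimate bounds the Hessian of $u-\mathcal E*S$ by $C$ on $B_\rho$.
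\end{proof}

\begin{theorem}\label{4.3}
Let $U_0\in\cH_0$ and $g:=|U_0|+\langle\cdot\rangle^{-2}|u_0|$. Then for all $t\in\Sigma$, with $r=|t|^{1/2}$,
\[
|u_t(t)|+|\theta(t)|\le C\,\cG_tg,\qquad|\nabla^2u(t)|\le C\,W_r\,\cG_tg .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{3.3}~b) we may assume $r\ge64$. Estimate \eqref{3-5} remains valid for such $r$. For $v$ and $v_t$, it follows from the embedding $H^2\subset L^\infty$, applied to the zero extensions. For $\theta$, use $\Delta\theta=\theta_t-\Delta v$ and the local maximum principle up to the boundary \cite[Theorem~8.25]{GT}. As $N\le3$, it gives $|\theta(x)|\le C(\|\theta\|_{2,r}+r^2\|\Delta\theta\|_{2,r})$.

If $B(x_j,2r)$ meets $\Gamma$, then $|u_0|\le Cr^2g$ on $B(x_j,5r)$, so \eqref{3-7} holds with $\pi_j=0$. The proof of Theorem~\ref{3.3} therefore gives \eqref{3-10}, and \eqref{3-5} gives the first assertion.

For the second, apply Lemma~\ref{4.2} with $f=-v_t-\theta_t+\Delta v$. In view of \eqref{3-10}, it remains to prove $\|u(t)\|_{2,r}\le Cr^2\cG_tg(x)$ for $|x|\le r$. The embedding $H^2_1\subset L^2$ gives this bound for $u_0$. For $s$ on the segment from $0$ to $t$, the first assertion and Minkowski's inequality give
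\[
\|v(s)\|_{2,r}\le C(r^2/|s|)^{N/4}\cG_tg(x).
\]
Since $N\le3$, we can integrate this in $s$.
\end{proof}

The quantity $r^{-N/q}\|W_r\|_{L^q(B_r)}$ is comparable, for $t=r^2\ge2$, to
\[
K_q(t):=\begin{cases}
1,& N=2,\ q\le2,\ \text{ or }\ N=3,\ q<3,\\
t^{\frac12-\frac1q}/\log t,& N=2,\ q>2,\\
(\log t)^{1/3},& N=3,\ q=3,\\
t^{\frac12-\frac3{2q}},& N=3,\ q>3.
\end{cases}
\]

\begin{corollary}\label{4.4}
For $1\le p\le q\le\infty$ and $t\ge2$,
\[
\|(u_t,\theta)(t)\|_q\le Ct^{-\frac N2(\frac1p-\frac1q)}\|g\|_p,\qquad
\|\nabla^2u(t)\|_q\le CK_q(t)\,t^{-\frac N2(\frac1p-\frac1q)}\|g\|_p .
\]
Whenever $K_q$ is unbounded, it cannot be replaced by a function which is $o(K_q)$. This holds for every $p\le q$, even for data with $u_0=\theta_0=0$.
\end{corollary}

\begin{proof}
Outside $B_r$ the weight $W_r$ is bounded. On $B_r$ we use $\|\cG_tg\|_\infty\le Cr^{-N/p}\|g\|_p$. This proves the estimates.

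For optimality, let $r$ be large and $w=m_r\zeta\Psi$. Here $\zeta$ is a cut-off at scale $r$, equal to $1$ on $B_r$ and supported in $B_{2r}$. By \eqref{4-1}, $v_0:=\Delta^2w$ is supported in $B_{2r}$ and
\[
|v_0|\le Cr^{-2},\qquad\big\||\nabla^2w|+\langle\cdot\rangle^{-2}|w|\big\|_1\le Cr^N .
\]
If $K_q$ is unbounded, then also $\|\nabla^2w\|_{L^q(B_r)}\ge c\|W_r\|_{L^q(B_r)}$.

Let $u$ be the solution with data $(0,v_0,0)$, and let $\tilde u$ be the one with data $(w,0,0)$. Since $A(\nabla^2w,0,0)=(0,-v_0,0)$, we have for $\Lambda>1$
\[
\nabla^2w=\nabla^2\tilde u(\Lambda r^2)+\int_0^{\Lambda r^2}\nabla^2u(s)\,ds .
\]
By Theorem~\ref{4.3}, the first term is at most $C\Lambda^{(1-N)/2}W_r$, and the integral over $(0,r^2/\Lambda)$ is at most $C\Lambda^{-1}W_r$. Fix $\Lambda$ large. Then there is $t\in[r^2/\Lambda,\Lambda r^2]$ with
\[
\|\nabla^2u(t)\|_q\ge cr^{-2}\|W_r\|_{L^q(B_r)}\ge cK_q(t)\,t^{-\frac N2(\frac1p-\frac1q)}\|v_0\|_p .\qedhere
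\]
\end{proof}

\section{The case of the von K\'arm\'an plate}

Let $\Omega\subset\R^2$ be an exterior domain or the whole plane, and consider real-valued solutions in case (F). Let $\mathcal S(\Omega)$ be the closure in $L^2(\Omega)$ of the symmetric gradients of vector fields in $C_c^\infty(\R^2)$. The membrane stress $\sigma=\sigma(u)$ is the symmetric tensor in $L^2$ determined by
\begin{equation}\label{5-1}
\sigma\perp\mathcal S(\Omega),\qquad\sC^{-1}\sigma-\tfrac12\nabla u\otimes\nabla u\in\mathcal S(\Omega).
\end{equation}
This expresses in-plane equilibrium with a traction-free edge. The von K\'arm\'an system (see \cite{Lag,CL}) is
\begin{equation}\label{5-2}
u_{tt}+\Delta^2u+\Delta\theta=\div(\sigma(u)\nabla u),\qquad\theta_t-\Delta\theta-\Delta u_t=0.
\end{equation}
It is understood by adding $(\sigma\nabla u,\nabla\varphi)$ to the left-hand side of the first line of \eqref{1-2}. The stress is a bounded linear function of $\nabla u\otimes\nabla u\in L^2$. So $\nabla u\mapsto\sigma\nabla u$ is a bounded cubic map from $L^4$ to $L^{4/3}$. The nonlinearity is invariant under the parabolic scaling, and therefore we need linear estimates without any loss.

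\begin{lemma}\label{5.1}
a) Solutions of \eqref{1-2} with $U_0\in\cH_0\cap L^1$ satisfy
\[
t^{-1/4}\|u(t)-u_0\|_4+t^{1/4}\|\nabla u(t)\|_4+t^{1/2}\|U(t)\|\le C\|U_0\|_1 .
\]
b) For the data $(0,\div h,0)$ with $h\in C_c^\infty(\Omega;\R^2)$,
\[
\|u(t)\|_4+t^{1/2}\|\nabla u(t)\|_4+t^{3/4}\|U(t)\|\le C\|h\|_{4/3}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{2.2}~a) with $\rho=\infty$, the Gagliardo--Nirenberg inequalities of the plane hold in $H^2(\Omega)$. They bound $\|\nabla w\|_4$ by a constant times each of
\[
\|\nabla^2w\|_{4/3},\qquad\|w\|^{1/4}\|\nabla^2w\|^{3/4},\qquad\|w\|_4^{1/3}\|\nabla^2w\|^{2/3}.
\]
Part a) follows from Corollary~\ref{3.4} and the first bound.

For b), let $v'$ be the velocity in $T(t)JF$. Then $\langle U(t),F\rangle=(h,\nabla v'(t))$. The second bound and $\|AT(t)\|\le C/t$ give the estimate for $U$. Similarly, $(u(t),f)=-(h,\nabla u'(t))$, where $u'$ has the data $(0,f,0)$. By Corollary~\ref{3.4},
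\[
\|\nabla u'(t)\|_4\le C\|\nabla^2u'(t)\|_{4/3}\le C\|f\|_{4/3}.
\]
This estimates $u$, and the third bound then estimates $\nabla u$.
\end{proof}

Let $S(t)h$ denote the pair $(u,U)(t)$ from b), extended by continuity to $h\in L^{4/3}$. A mild solution of \eqref{5-2} is a solution of
\begin{equation}\label{5-3}
(u,U)(t)=(u,U)^{\rm lin}(t)+\int_0^tS(t-s)\big[\sigma(u)\nabla u\big](s)\,ds,
\end{equation}
where the first term is the solution of \eqref{1-2} with the same data.

\begin{theorem}\label{5.2}
There is $\epsilon_1>0$ with the following property. Let $(u_0,v_0,\theta_0)\in H^2\times L^2\times L^2$ and $\epsilon:=\|U_0\|_1\le\epsilon_1$.

a) There is a unique global mild solution with $\nabla u\in L^\infty_{\rm loc}([0,\infty);L^4)$. It satisfies $U\in C([0,\infty);L^2)$ and
\begin{equation}\label{5-4}
t^{-1/4}\|u(t)-u_0\|_4+t^{1/4}\|\nabla u(t)\|_4+t^{1/2}\|U(t)\|\le C\epsilon\quad(t>0).
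\end{equation}

b) Let $\alpha=\int_\Omega v_0$ and $\beta=\int_\Omega(\theta_0-\Delta u_0)$. Then
\[
u(t,\sqrt t\,y)\to\Upsilon_{\alpha,\beta}(y)\quad(t\to\infty)
\]
locally uniformly for $y\in\R^2\setminus\{0\}$. Here $\Upsilon_{\alpha,\beta}(x/\sqrt t)$ is the deflection of the unique small self-similar solution of \eqref{5-2} in $\R^2$ with data $(0,\alpha\delta_0,\beta\delta_0)$. If $(\alpha,\beta)\ne0$, then $\liminf_{t\to\infty}t\|U(t)\|^2>0$.
\end{theorem}

\begin{proof}
a) We may assume $\epsilon>0$. Since $\|\nabla u^{\rm lin}(t)\|_4$ is bounded, there is $\delta>0$ such that
\[
n(u):=\sup_{t>0}\,(t^{1/4}+\delta)\|\nabla u(t)\|_4
\]
satisfies $n(u^{\rm lin})\le C\epsilon$. We have
\[
\|\sigma(u)\nabla u(s)\|_{4/3}\le Cn(u)^3\min\{s^{-3/4},\delta^{-1}s^{-1/2}\}.
\]
Moreover, $\int_0^t(t-s)^{-1/2}s^{-3/4}ds=Ct^{-1/4}$ and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. By Lemma~\ref{5.1}, the integral in \eqref{5-3} is therefore a bounded cubic map of $\nabla u$ in the norm $n$. The contraction principle gives a solution with $n(u)\le C\epsilon$. The other bounds in Lemma~\ref{5.1} give \eqref{5-4} and the continuity of $U$. Uniqueness follows from Gronwall's lemma with kernel $(t-s)^{-1/2}$.

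b) \textbf{(i)} Let $\varphi,\psi\in C_c^\infty([0,\infty)\times\R^2)$, with $\psi$ independent of $x$ near the obstacle. Approximating the force in \eqref{5-3} by smooth forces, we obtain
\begin{equation}\label{5-5}
\begin{aligned}
\int_0^\infty\!\big[(\sC\nabla^2u+\theta I,\nabla^2\varphi)+(\sigma\nabla u,\nabla\varphi)-(u_t,\varphi_t)\big]dt&=(v_0,\varphi(0)),\\
-\int_0^\infty\!\big[(\theta-\Delta u,\psi_t)+(\theta,\Delta\psi)\big]dt&=(\theta_0-\Delta u_0,\psi(0)).
\end{aligned}
\end{equation}
The functions $u_R(t,x)=u(R^2t,Rx)$ and $\theta_R(t,x)=R^2\theta(R^2t,Rx)$ satisfy \eqref{5-4} and \eqref{5-5} in $\Omega/R$, with rescaled data. Also $\|u_R(0)\|_4\to0$ as $R\to\infty$.

By the Arzel\`a--Ascoli theorem, every sequence $R\to\infty$ has a subsequence along which $u_R(t)\to u_*(t)$ in $H^1_{4,\rm loc}(\R^2\setminus\{0\})$ for all $t>0$. We may also assume that $\theta_R$ converges weakly to some $\theta_*$. A point is removable for Sobolev functions, so the limit satisfies \eqref{5-4} in $\R^2$ with $u_*(0)=0$.

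\textbf{(ii)} We identify the limit. Recall that test functions which are constant near the origin are dense in $H^2(\R^2)$.

Fix $t$, and let $\sigma_*$ be a weak limit point of the zero extensions of $\sigma(u_R(t))$. Clearly $\sigma_*\perp\mathcal S(\R^2)$. If a test function $\psi$ is constant near $0$, then $\operatorname{cof}\nabla^2\psi$ is divergence-free and supported in $\Omega/R$ for large $R$. By \eqref{5-1}, it is therefore orthogonal to $\sC^{-1}\sigma_*-\frac12\nabla u_*\otimes\nabla u_*$. Such tensors are dense in the orthogonal complement of $\mathcal S(\R^2)$ among symmetric tensors. Hence $\sigma_*=\sigma(u_*(t))$.

It follows that $\sigma(u_R)\nabla u_R$ converges weakly in $L^{4/3}$ to $\sigma(u_*)\nabla u_*$. The bounds $t^{-1/2}$ and $t^{-3/4}$ are integrable at zero, so we can pass to the limit in \eqref{5-5}. The right-hand sides become $\alpha\varphi(0,0)$ and $\beta\psi(0,0)$. The restriction on $\psi$ is removed by the same density property.

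\textbf{(iii)} Consider two solutions of this limit problem which satisfy \eqref{5-4} with $u_0=0$. Their difference has zero data. By the Fourier transform in $x$, it equals the Duhamel integral of the difference of the forces. The estimate from a), with $\Omega=\R^2$ and $\delta=0$, shows that it vanishes if $\epsilon_1$ is small.

So the limit depends only on $(\alpha,\beta)$, and the whole family $u_R$ converges. Consequently $u_*$ is invariant under the scaling, that is, $u_*(t,x)=\Upsilon_{\alpha,\beta}(x/\sqrt t)$. The convergence of $u_R(1)$ is the asserted one.

Finally, $\liminf t\|U(t)\|^2\ge\|\nabla^2\Upsilon_{\alpha,\beta}\|^2$. If the right-hand side vanishes, then $u_*=0$, because $u_*(t)\in L^4$. The limit equations then give $\theta_*=0$ and $\alpha=\beta=0$.
\end{proof}

\end{document}
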